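\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Local freeness of Ulrich sheaves\\ on singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct locally free Ulrich sheaves on complete intersections with
arbitrary singularities, together with their analogues over local rings,
and prove that in positive characteristic every closed subset of the
singular locus is the non-free locus of an Ulrich sheaf.
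\end{abstract}

\section{Introduction}

A coherent sheaf $\E$ on a projective scheme $X\subset\PP^n$ of dimension
$m$ is called \textit{Ulrich} if $\E(-1),\ldots,\E(-m)$ have no cohomology.
Eisenbud and Schreyer asked in \cite{ESW} whether every variety carries such
a sheaf. The answer is negative in general, cf. \cite{An}, but positive for
complete intersections by a theorem of Herzog, Ulrich and Backelin
\cite{HUB}. An Ulrich sheaf is maximal Cohen-Macaulay, so the closed set
$\NF(\E)$ where it is not locally free lies in $\Sing X$. We ask which closed
subsets arise in this way when $X$ is a complete intersection, possibly
reducible or non-reduced. For the empty subset this is the existence problem
for \textit{Ulrich bundles}, i.e. Ulrich sheaves which are locally free of
constant positive rank.

The closest earlier results known to us concern quadrics, where Ulrich
sheaves come from Clifford modules and their singularities can be read off
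from the Clifford action, cf. \cite{BEH}, \cite{Ad}. Locally free Ulrich
objects on reduced curves and over certain two-dimensional local rings were
constructed in \cite{IMW}. We follow the principle of
Bernstein-Gelfand-Gelfand \cite{BGG} that local freeness of a sheaf
corresponds to freeness of a module over a single nilpotent operator. For an
equation of degree $d$ this operator satisfies $T^d=0$ instead of $T^2=0$.

The paper is organized as follows. In Section 2 we attach a support to a
matrix $d$-th root of a function and show that the twisted tensor product
of roots intersects supports. The tensor product itself is the one used in
\cite{BH} and \cite{HUB}. The extra ingredient here is a supply of roots of
\textit{zero}, which cut down the support and leave the equation unchanged.

In Section 3 we deduce that every strict complete intersection local ring,
in any characteristic including mixed, has an Ulrich module which is locally
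free on the punctured spectrum (Theorem \ref{local}), and that every
projective complete intersection has an Ulrich bundle (Theorem
\ref{bundle}). The latter statement is the easy part of the problem: over an
infinite field it also follows from \cite{HUB} by a Bertini argument, as we
explain after its proof. For hypersurfaces we bound the rank from both sides
and see that local freeness can cost a factor exponential in $\dim\Sing X$.

Section 4 contains the main result, Theorem \ref{charp}: over an
algebraically closed field of positive characteristic, the non-free loci of
Ulrich sheaves on $X$ are exactly the closed subsets of $\Sing X$. An
application to singularity categories is given in Corollary \ref{thick}. In
characteristic zero our answer is incomplete. We obtain the same
classification when $X$ has isolated singularities, and when $X$ is a
hypersurface such that the components of $\Sing X$ are complete
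intersections, cf. Corollary \ref{anychar}. We do not know whether it holds
in general.

\section{A support for matrix roots}

\subsection{Roots and their supports}

Let $S$ be a commutative noetherian ring, $f\in S$ and $d\geq 1$. A
\textit{root of $f$ of order $d$ and size $N\geq 1$} is a $\Z/d$-graded
module $F=\bigoplus F_i$, with each $F_i$ free of rank $N$, together with an
endomorphism $D$ of degree one such that $D^d=f\cdot \mathrm{id}$. These are
the generalized Clifford modules of \cite{BH}, \cite{HUB}, or the $d$-fold
matrix factorizations of \cite{ST}. We set $E(F)=F/DF$, a module over $S/(f)$.

Define the \textit{support} of $F$ as the closed set
$$
\supp F=\{\mathfrak p\in\operatorname{Spec} S \;|\;
\rk\big(D^{d-1}\otimes\kappa(\mathfrak p)\big)<N\}.
$$
If $f\notin\mathfrak p$ then $D$ is invertible at $\mathfrak p$, so
$\mathfrak p\notin\supp F$. If $f\in\mathfrak p$ then
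$F\otimes\kappa(\mathfrak p)$ is a module of dimension $dN$ over
$\kappa(\mathfrak p)[T]/(T^d)$, with $T$ acting by $D$, and the rank above
counts its Jordan blocks of length $d$. Hence in this case
$\mathfrak p\notin\supp F$ if and only if the module is free, or
equivalently has at most $N$ Jordan blocks.

Given commuting endomorphisms $a_1,\ldots,a_d$ of a free module $P$ with
product $f\cdot\mathrm{id}$, we write $\langle a_1,\ldots,a_d\rangle$ for the
root with all $F_i=P$ and $D|_{F_{i-1}}=a_i$. When $d\geq 2$ and $a_d=0$ this
is a root of zero, and the only block of $D^{d-1}$ which can be nonzero is
$a_1\cdots a_{d-1}$. Therefore
\begin{equation}\label{zero}
\supp\,\langle a_1,\ldots,a_{d-1},0\rangle=V\big(\det(a_1\cdots a_{d-1})\big).
\end{equation}

If $S=k[x_0,\ldots,x_n]$ and $f$ is a form of degree $d$, a root of order $d$
is called \textit{linear} when $D$ is a matrix of linear forms. Its support is
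then regarded as a closed subset of $\PP^n$. On a standard affine chart this
is the support of the dehomogenized root.

\subsection{The twisted tensor product}

Let $d\geq 2$ and suppose that $S$ contains a zero $\zeta$ of the cyclotomic
polynomial $\Phi_d$. We do not require $d$ to be invertible in $S$; in
particular every algebraically closed field contains such a $\zeta$.
For roots $F$, $F'$ of $f$, $f'$, both of order $d$, give $F\otimes_S F'$ the
total grading and define
$$
D_1(u\otimes v)=Du\otimes v,\qquad
D_2(u\otimes v)=\zeta^{\deg u}\,u\otimes D'v .
$$
Then $D_2D_1=\zeta D_1D_2$. The Gaussian binomial coefficients
$\binom{d}{i}_t$, $0<i<d$, are divisible by $\Phi_d(t)$ in $\Z[t]$, so
$(D_1+D_2)^d=D_1^d+D_2^d=f+f'$. We denote the resulting root of $f+f'$ by
$F*F'$. If $F$, $F'$ have sizes $N$, $N'$, it has size $dNN'$. Iterated
products are bracketed from the left. For $f=f'=0$ this is the tensor product
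of $d$-complexes, cf. \cite{Ka}.

\begin{lemma}\label{tensor}
One has $\supp(F*F')=\supp F\cap\supp F'$.
\end{lemma}
\textit{Proof.} We may assume that $S$ is a field. If $f+f'\neq 0$ both sides
are empty.

Suppose that $f=-f'\neq 0$, so that the right hand side is empty and $D_2$ is
invertible. An element $\sum v_i$ with $v_i\in F_i\otimes F'$ is killed by
$D_1+D_2$ if and only if $D_2v_i=-D_1v_{i-1}$ for all $i$, and is then
determined by $v_0$. Thus $D_1+D_2$ has at most $\dim (F_0\otimes F')=dNN'$
Jordan blocks, and the left hand side is empty too.

Finally let $f=f'=0$. A nilpotent operator of degree one has a homogeneous
Jordan basis, so $F$ and $F'$ are sums of graded Jordan blocks. It suffices to
show that the product of two blocks, of lengths $a,b\leq d$, is free over
$S[T]/(T^d)$ if and only if $\max(a,b)=d$. This product has a basis $e_{s,t}$,
$0\leq s<a$, $0\leq t<b$, with
$$
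Te_{s,t}=e_{s+1,t}+\zeta^{i+s}e_{s,t+1}
$$
for some fixed $i$, vectors with an index out of range being zero. An element
$\sum c_{s,t}e_{s,t}$ lies in the kernel of $T$ if and only if
$c_{s-1,t}+\zeta^{i+s}c_{s,t-1}=0$ for all $0\leq s<a$, $0\leq t<b$. It is
therefore determined by the coefficients $c_{a-1,t}$, and also by the
coefficients $c_{s,b-1}$. So there are at most $\min(a,b)$ Jordan blocks, each
of length at most $d$. If $\max(a,b)=d$ all of them must have length $d$.

If $a,b<d$, grade the product by $s+t\in\Z$. Its Hilbert series is
$(1-z^a)(1-z^b)/(1-z)^2$, which does not vanish at the complex number
$z=e^{2\pi\sqrt{-1}/d}$. The Hilbert series of a sum of graded blocks of
length $d$ does vanish there, so the product is not free. $\square$

\medskip
\noindent
\textbf{Remark.} When $\zeta$ has order exactly $d$, the last case is a
consequence of the Clebsch-Gordan rule for Taft algebras, cf. \cite{Ci}. We
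gave a direct argument because the characteristic will divide $d$ in Section 4.

\subsection{Roots with small support}

\begin{prop}\label{small}
Let $I\subset S$ be an ideal and $f\in I^d$. Then $f$ has a root $F$ of order
$d$ with $DF\subset IF$ and $\supp F\subset V(I)$. Over any field, a form of
degree $d\geq 1$ has a linear root with empty support in $\PP^n$.
\end{prop}
\textit{Proof.} For $d=1$ take $\langle f\rangle$. Let $d\geq 2$ and assume
first that $S$ contains a zero of $\Phi_d$. Write
$f=\sum_{j=1}^{h}a_{j1}\cdots a_{jd}$ with $h\geq 1$ and $a_{ji}\in I$, and let
$\ell_0,\ldots,\ell_s$ generate $I$. Set
\begin{equation}\label{main}
F=\langle a_{11},\ldots,a_{1d}\rangle*\cdots*\langle a_{h1},\ldots,a_{hd}\rangle
*\langle \ell_0,\ldots,\ell_0,0\rangle*\cdots*\langle \ell_s,\ldots,\ell_s,0\rangle .
\end{equation}
This is a root of $f$ of size $d^{h+s}$ with entries in $I$. By \eqref{zero}
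and Lemma \ref{tensor} its support lies in $V(\ell_0,\ldots,\ell_s)$.

In general, perform the construction over $S'=S[t]/(\Phi_d(t))$, which is free
over $S$ of rank $e=\deg\Phi_d$. The result has some size $N$ over $S'$, and
is a root of size $eN$ over $S$. If $\mathfrak p\notin V(I)$, then over each
local factor of the artinian ring $C=S'\otimes_S\kappa(\mathfrak p)$ some
$N\times N$ minor of $D^{d-1}$ is a unit. Hence the image of $D^{d-1}$ over $C$
contains a free $C$-module of rank $N$, and has dimension at least $eN$ over
$\kappa(\mathfrak p)$, as required.

For a form take $I=(x_0,\ldots,x_n)$ and choose all $a_{ji}$, $\ell_i$ linear.
$\square$

\section{An existence theorem}

\subsection{A criterion for freeness}

\begin{lemma}\label{free}
Let $S$ be a noetherian local ring with residue field $\kappa$, let
$f_1,\ldots,f_c$ be a regular sequence in its maximal ideal, and
$R=S/(f_1,\ldots,f_c)$. Let $F$ be a nonzero free $S$-module of finite rank with
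commuting endomorphisms $T_1,\ldots,T_c$ such that $T_i^{d_i}=f_i$, and put
$E=F/(T_1,\ldots,T_c)F$. Then $T_1,\ldots,T_c$ is a regular sequence on $F$,
and the following are equivalent:

(1) $E$ is free over $R$;

(2) $F\otimes\kappa$ is free over
$\Lambda=\kappa[T_1,\ldots,T_c]/(T_1^{d_1},\ldots,T_c^{d_c})$;

(3) $F$ is free over
$\widetilde S=S[T_1,\ldots,T_c]/(T_1^{d_1}-f_1,\ldots,T_c^{d_c}-f_c)$.

\noindent
If they hold, then $\rk_S F=d_1\cdots d_c\cdot\rk_R E$.
\end{lemma}
\textit{Proof.} The ring $\widetilde S$ is noetherian and local, and the powers
$T_i^{d_i}$ form a regular sequence on $F$. Hence so do the $T_i$, and
$F\otimes_S R$ has a filtration with $\delta=d_1\cdots d_c$ successive
quotients, each isomorphic to $E$.

Let $\mu=\dim_\kappa E\otimes\kappa$. This is the minimal number of generators
of $F\otimes\kappa$ over $\Lambda$, so (2) says that $\rk_S F=\mu\delta$. By the
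filtration this equality follows from (1). If it holds, a minimal surjection
$\widetilde S^{\mu}\to F$ is a map of free $S$-modules of equal rank, which gives
(3). Finally, (3) implies $E\simeq R^\mu$. $\square$

\medskip
\noindent
We will apply this to the \textit{ordinary} tensor product
$F=F^{(1)}\otimes_S\cdots\otimes_S F^{(c)}$ of roots of $f_1,\ldots,f_c$, with
$T_i$ acting by $D$ on the $i$-th factor. Then $E=\bigotimes E(F^{(i)})$. Both
$\rk_S F$ and $\mu$ are multiplicative, so (2) holds if and only if the maximal
ideal lies in the support of none of the $F^{(i)}$.

\subsection{The local case}

A nonzero maximal Cohen-Macaulay module over a local ring is \textit{Ulrich}
if its minimal number of generators equals its multiplicity. Let
$(S,\mathfrak n)$ be regular and let $f_1,\ldots,f_c\in\mathfrak n$ have orders
$d_1,\ldots,d_c$. The ring $R=S/(f_1,\ldots,f_c)$ is a \textit{strict complete
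intersection} if the initial forms of the $f_i$ are a regular sequence in
$\operatorname{gr}_{\mathfrak n}S$. Its multiplicity is then $d_1\cdots d_c$.
Every hypersurface $S/(f)$ is of this type.

\begin{theorem}\label{local}
Every strict complete intersection of positive dimension has an Ulrich module
which is locally free of constant positive rank on the punctured spectrum.
\end{theorem}
\textit{Proof.} Apply Proposition \ref{small} with $I=\mathfrak n$ to get roots
$F^{(i)}$ of $f_i$, of orders $d_i$ and sizes $N_i$. Form $F$ and $E$ as above.
The Koszul complex of $T_1,\ldots,T_c$ on $F$ is a free resolution of $E$ over
$S$ of length $c$, so $E$ is maximal Cohen-Macaulay over $R$. By Lemma
\ref{free} it is free of rank $\prod N_i$ at each nonmaximal prime of $R$.
These include the minimal primes, so $E$ has multiplicity $\prod d_iN_i$. As
$T_iF\subset\mathfrak nF$, its minimal number of generators is
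$\rk F=\prod d_iN_i$ as well. $\square$

\medskip
\noindent
Strictness cannot be dropped, since there are complete intersections with no
Ulrich modules at all, cf. \cite{IMWZ}.

\subsection{The graded case}

\textbf{Notation.} From now on $X=V(f_1,\ldots,f_c)\subset\PP^n$ is a complete
intersection over a field $k$, with $c\geq 1$, $d_i=\deg f_i$ and
$m=\dim X=n-c\geq 1$. By $\Sing X$ we mean the set of non-regular points.

\begin{lemma}\label{sheaf}
Let $F^{(i)}$ be linear roots of $f_i$ of sizes $N_i$, and let $\E$ be the sheaf
associated with $\bigotimes E(F^{(i)})$, its generators being placed in degree
zero. Then $\E$ is an Ulrich sheaf on $X$,
$$
\NF(\E)=X\cap\bigcup_i\supp F^{(i)},
$$
and $\E$ has rank $\prod N_i$ outside this set.
\end{lemma}
\textit{Proof.} The Koszul complex of $T_1,\ldots,T_c$ resolves $\E$ by sums
of $\OO(-a)$, $0\leq a\leq c$. After a twist by $\OO(-j)$, $1\leq j\leq m$, only
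the sheaves $\OO(-1),\ldots,\OO(-n)$ occur, and these have no cohomology. The
rest is Lemma \ref{free} applied to the local rings of $\PP^n$. $\square$

\begin{theorem}\label{bundle}
Over any field, $X$ carries an Ulrich bundle.
\end{theorem}
\textit{Proof.} Combine Proposition \ref{small} and Lemma \ref{sheaf}. $\square$

\medskip
\noindent
\textbf{Remarks.} (1) Over an infinite field one can also write $X$ as a linear
section of a smooth complete intersection in a larger projective space, and
restrict a sheaf provided by \cite{HUB}. Formula \eqref{main} is an explicit
version of this argument which works over any base ring: it is the
restriction to $y=0$ of a root of $f+\sum\ell_i^{d-1}y_i$.

(2) The theorem fails for \textit{local} complete intersections. Let
$Y\subset\PP^3$ be the double structure on the line $L=V(x_0,x_1)$ with ideal
$(x_0,x_1)^2+(x_0x_2^2-x_1x_3^2)$. The ideal of $L$ in $Y$ is $\OO_L(1)$, so a
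vector bundle $\E$ on $Y$ fits into an exact sequence
$0\to\E|_L\to\E(-1)\to\E|_L(-1)\to 0$. If $\E$ is Ulrich then
$H^0(\E|_L)=H^1(\E|_L(-1))=0$, which forces $\E=0$. On the other hand, $\OO_L$
is an Ulrich sheaf on $Y$ with full support.

\subsection{Ranks on hypersurfaces}

The second part of the next statement is an integrality argument in
$K$-theory; compare \cite{Kt} for obstructions of this kind on smooth varieties.

\begin{prop}\label{ranks}
Let $k$ be algebraically closed and $X=V(f)$ a hypersurface of degree $d\geq 2$.

(1) If $f$ is a sum of $h$ products of linear forms and $s=\dim\Sing X$ (with
$s=-1$ for smooth $X$), then $X$ has an Ulrich bundle of rank $d^{h+s-1}$.

(2) If $X$ contains a linear space $L\simeq\PP^l$ and has an Ulrich bundle of
rank $r$, then $q^{\lceil l/(q-1)\rceil}$ divides $dr$ for every prime $q$
dividing $d$.
\end{prop}
\textit{Proof.} (1) Choose linear forms $\ell_0,\ldots,\ell_s$ with no common
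zero on $\Sing X$ and define $F$ by \eqref{main}. By Lemma \ref{sheaf} its
support is the non-free locus of an Ulrich sheaf, so it lies in $\Sing X$. It
also lies in $V(\ell_0,\ldots,\ell_s)$, hence is empty. The summand of $E(F)$
given by the cokernel of $F_{d-1}\to F_0$ thus defines a locally free Ulrich
sheaf. Its rank is constant since $X$ is connected. It is presented by a square
linear matrix of size $d^{h+s}$, so this rank is $d^{h+s}/d$.

(2) By Proposition 2.1 of \cite{ESW} the bundle has a resolution
$0\to\OO(-1)^{dr}\to\OO^{dr}\to\E\to 0$ on $\PP^n$. Since $\E$ is locally free
on $X\supset L$,
$$
\mathcal{T}or_1^{\PP^n}(\E,\OO_L)\simeq
\E\otimes\mathcal{T}or_1^{\PP^n}(\OO_X,\OO_L)\simeq\E|_L(-d).
$$
Hence $dr(1-t)=(1-t^d)[\E|_L]$ in $K_0(L)=\Z[t]/((1-t)^{l+1})$, where
$t=[\OO_L(-1)]$. Lift this to an identity in $\Z[t]$, divide by $1-t$ and
substitute a primitive complex $q$-th root of unity $\xi$. We find that
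$(1-\xi)^l$ divides $dr$ in $\Z[\xi]$. It remains to recall that $q$ is a unit
times $(1-\xi)^{q-1}$. $\square$

\medskip
\noindent
For instance, a cone over a smooth plane curve of degree $d\geq 2$ has an Ulrich
sheaf of rank one, while the ranks of its Ulrich bundles grow exponentially with
the dimension of the vertex. For the quadric
$x_0x_1+\ldots+x_{2h-2}x_{2h-1}=0$ in $\PP^n$ one has $s=n-2h$ and $l=n-h$, and
the two bounds agree: the minimal rank is $2^{n-h-1}$.

\section{Non-free loci and categories of singularities}

In this section $k$ is algebraically closed. Note that
$\NF(\E\oplus\E')=\NF(\E)\cup\NF(\E')$, so it is enough to realize irreducible
subsets.

\subsection{Equations in the square of an ideal}

\begin{prop}\label{square}
Let $J\subset(x_0,\ldots,x_n)$ be a homogeneous ideal with $f_1\in J^2$. Then
every closed subset $Z\subset X\cap V(J)$ is the non-free locus of an Ulrich
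sheaf on $X$.
\end{prop}
\textit{Proof.} Write $d=d_1$. First consider nonzero forms $g,g'$ of positive
degrees $a,b$ with $a+b=d$, and linear roots $(F,D)$, $(F',D')$ of them. The cycle
$$
F_0\otimes F'_0\to F_1\otimes F'_0\to\cdots\to F_a\otimes F'_0=F_0\otimes F'_0
\to F_0\otimes F'_1\to\cdots\to F_0\otimes F'_b=F_0\otimes F'_0,
$$
in which the first $a$ arrows are $D\otimes 1$ and the last $b$ are
$1\otimes D'$, is a linear root of $gg'$. A composition of $d-1$ consecutive
arrows runs through all arrows of one of the two kinds in succession, so it is
divisible by $g$ or by $g'$. The support of this root therefore contains
$V(g,g')$.

Now $f_1$ is a sum of such products with $g,g'\in J$. By Lemma \ref{tensor} the
twisted product of the corresponding roots is a linear root $G$ of $f_1$ with
$\supp G\supset V(J)$.

Let $Z$ be the zero set of nonzero forms $u_1,\ldots,u_t$ of positive degrees.
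Let $A_j$ be the operator $D$ of a linear root of $u_j$. It is a square matrix of
linear forms which is singular exactly on $V(u_j)$. By \eqref{zero} and Lemma
\ref{tensor},
$$
F^{(1)}=G*\langle A_1,\ldots,A_1,0\rangle*\cdots*\langle A_t,\ldots,A_t,0\rangle
$$
is a linear root of $f_1$ with support $Z$. Choose linear roots of
$f_2,\ldots,f_c$ with empty support and apply Lemma \ref{sheaf}. $\square$

\begin{corr}\label{anychar}
In any characteristic, a closed subset $Z\subset\Sing X$ is the non-free locus
of an Ulrich sheaf if either

(1) $Z$ is finite, or

(2) $X$ is a hypersurface and each irreducible component of $\Sing X$, with its
reduced structure, is a complete intersection in $\PP^n$.
\end{corr}
\textit{Proof.} (1) We may take $Z=\{z\}$. Let $\ell$ be a linear form with
$\ell(z)\neq 0$. Some nontrivial combination $\sum\lambda_if_i/\ell^{d_i}$ has
zero differential at $z$. Renumber so that $\lambda_1\neq 0$ and $d_1\geq d_i$
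whenever $\lambda_i\neq 0$. We may then replace $f_1$ by
$\sum\lambda_i\ell^{d_1-d_i}f_i$, which lies in the square of the ideal of $z$.

(2) We may assume that $Z$ lies in one component of $\Sing X$, with prime ideal
$J$. Then $f_1$ lies in the second symbolic power of $J$. This equals $J^2$ since
$J$ is generated by a regular sequence. $\square$

\subsection{Positive characteristic}

In general an equation which is singular along $Z$ lies only in the symbolic
square of the ideal of $Z$, and Proposition \ref{square} does not apply. In
characteristic $p$ we use instead the theorem of Kunz \cite{Ku}: a noetherian
local ring of characteristic $p$ is regular if and only if its Frobenius
endomorphism is flat. We also need two facts from \cite{ESW}, Proposition 2.1
and Section 5. The direct image of an Ulrich sheaf under a finite linear
projection onto $\PP^m$ is a trivial bundle. For every $e\geq 1$ there is a
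nonzero vector bundle $\mathcal V$ on $\PP^m$ such that
$\mathcal V(-e),\ldots,\mathcal V(-me)$ have no cohomology.

\begin{theorem}\label{charp}
Let $k$ have characteristic $p>0$. A closed subset $Z\subset X$ is the non-free
locus of a nonzero Ulrich sheaf if and only if $Z\subset\Sing X$.
\end{theorem}
\textit{Proof.} The condition is necessary because a maximal Cohen-Macaulay
module over a regular local ring is free. The empty set is covered by Theorem
\ref{bundle}, so let $Z\subset\Sing X$ be irreducible with generic point $\eta$.

Let $\varphi:\PP'=\operatorname{Proj}k[w_0,\ldots,w_n]\to\PP^n$ be given by
$x_i=w_i^p$. It is finite, flat and a homeomorphism. Denote by $Z'$, $\eta'$ the
preimages of $Z$, $\eta$. We have $\varphi^*f_i=g_i^p$ for forms $g_i$ of degrees
$d_i$, and we put
$$
X_0=V(g_1,\ldots,g_c)\subset X'=V(g_1^p,\ldots,g_c^p)=\varphi^{-1}(X).
$$
The map $X'\to X$ is flat. The isomorphism $k[w]\to k[x]$ which sends $w_i$ to
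$x_i$ and raises scalars to the $p$-th power takes $g_i$ to $f_i$, and identifies
$X_0\to X$ with the absolute Frobenius of $X$.

\medskip
\noindent
\textit{Step 1: construction of roots.} By Proposition \ref{small} choose a linear
root of $g_i$ with empty support. Repeating its cycle of maps $p$ times we get a
linear root $F^{(i)}$ of $g_i^p$, of order $pd_i\geq 2$. This only replaces the
cokernel by a sum of $p$ copies, so by Lemma \ref{sheaf} the module
$\bigotimes E(F^{(i)})$ defines a vector bundle $\mathcal U$ of positive rank on
$X_0$.

Let $Z$ be the zero set of nonzero forms $u_1,\ldots,u_t\in k[x]$ of positive
degrees, and let $A_j$ be the operator $D$ of a linear root of $\varphi^*u_j$
\textit{with empty support}. Choose a basis $\ell_0,\ldots,\ell_n$ of the linear
forms in $w$ such that no $\ell_s$ vanishes at $\eta'$. Consider the roots of
zero of order $pd_i$
$$
B_{js}=\langle A_j,\ell_s,\ldots,\ell_s,0\rangle,
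$$
and let $G^{(i)}$ be obtained from $F^{(i)}$ by twisted multiplication on the
right by all the $B_{js}$. This is a linear root of $g_i^p$. By \eqref{zero} and
Lemma \ref{tensor},
$$
\supp G^{(i)}\subset\bigcap_{j,s}V(\ell_s\cdot\varphi^*u_j)=Z' .
$$
By Lemma \ref{sheaf} the roots $G^{(i)}$ define an Ulrich sheaf $\E'$ on $X'$
which is locally free outside $Z'$. By flatness, $\varphi_*\E'$ is locally free on
$X\setminus Z$.

\medskip
\noindent
\textit{Step 2: $\varphi_*\E'$ is not free at $\eta$.} Dehomogenize with respect
to some $w_a$ which does not vanish at $\eta'$, and $x_a=w_a^p$. Let
$S=\OO_{\PP^n,\eta}$, with residue field $\kappa$, and $S'=\OO_{\PP',\eta'}$. Then
$S'$ is a free $S$-module of finite rank, and we set $C=S'\otimes_S\kappa$. Regard
all roots as defined over $S'$, and form
$$
F=F^{(1)}\otimes_{S'}\cdots\otimes_{S'}F^{(c)},\qquad
G=G^{(1)}\otimes_{S'}\cdots\otimes_{S'}G^{(c)}.
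$$
Both are free $S$-modules with commuting operators satisfying $T_i^{pd_i}=f_i$,
and Lemma \ref{free} applies to them \textit{over $S$}, with
$\Lambda=\kappa[T_1,\ldots,T_c]/(T_1^{pd_1},\ldots,T_c^{pd_c})$. Their quotients
by the $T_i$ are $(\varphi_*\mathcal U)_\eta$ and $(\varphi_*\E')_\eta$.

The first of these is a nonzero sum of copies of $\OO_{X_0,\eta'}$. As $\eta$ is
a singular point, it is not free over $\OO_{X,\eta}$ by Kunz's theorem. Therefore
$F\otimes_S\kappa=F\otimes_{S'}C$ is not free over $\Lambda$.

By part (3) of Lemma \ref{free}, applied over $S'$ to the root of $\varphi^*u_j$,
the matrix $A_j$ is equivalent to a diagonal matrix with entries $1$ and
$\varphi^*u_j$, the latter occurring at least once. In $C$ the element
$\varphi^*u_j$ is zero, since $u_j$ lies in the maximal ideal of $S$. Hence the
degree zero component of $B_{js}\otimes_{S'}C$ has a free direct summand of rank
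one which is killed by $D$. The arrow into degree zero vanishes, so this summand
has a graded $D$-stable complement. It follows from the formula for the twisted
product that for any root $H$ of order $pd_i$ the graded $C[T]$-module
$H\otimes_{S'}C$ is a direct summand of $(H*B_{js})\otimes_{S'}C$.

Iterating, $F^{(i)}\otimes_{S'}C$ is a direct summand of $G^{(i)}\otimes_{S'}C$.
Taking the tensor product over $C$, we see that the $\Lambda$-module
$F\otimes_S\kappa$ is a direct summand of $G\otimes_S\kappa$. Since $\Lambda$ is
local, $G\otimes_S\kappa$ is not free, and by Lemma \ref{free} neither is
$(\varphi_*\E')_\eta$. The non-free locus is closed, so $\NF(\varphi_*\E')=Z$.

\medskip
\noindent
\textit{Step 3: the Ulrich condition.} Choose a finite linear projection
$\pi:X'\to\PP^m$ and a bundle $\mathcal V$ as above, with $e=p$. Set
$$
\E=\varphi_*(\E'\otimes\pi^*\mathcal V).
$$
Since $\varphi$ is a homeomorphism, $\E$ is locally a sum of copies of
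$\varphi_*\E'$, and $\NF(\E)=Z$. We have $\varphi^*\OO(1)=\OO(p)$ and
$\pi_*\E'\simeq\OO^{b}$ for some $b$, so the projection formula gives
$$
H^i(X,\E(-j))\simeq H^i(\PP^m,\mathcal V(-pj))^{b}=0
$$
for all $i$ and $1\leq j\leq m$. Thus $\E$ is Ulrich. $\square$

\subsection{Subcategories of the category of singularities}

Let $X$ be a hypersurface and let $D_{sg}(X)$ be the idempotent completion of the
quotient of $D^b(X)$ by the perfect complexes. Call a thick subcategory of
$D_{sg}(X)$ a \textit{submodule} if it is stable under tensor product with perfect
complexes. By a theorem of Stevenson, cf. Section 7 of \cite{St}, submodules
correspond bijectively to specialization closed subsets of $\Sing X$, a submodule
being sent to the union of the supports of its objects. Here the support of a
complex is the set of points at which it is not perfect.

\begin{corr}\label{thick}
Let $X$ be a hypersurface. If $k$ has positive characteristic, or if the
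components of $\Sing X$ are complete intersections, then every submodule of
$D_{sg}(X)$ is generated, as a submodule, by Ulrich sheaves. The whole category is
generated as a submodule by a single Ulrich sheaf.
\end{corr}
\textit{Proof.} A maximal Cohen-Macaulay module of finite projective dimension is
free, so the support of an Ulrich sheaf $\E$ in $D_{sg}(X)$ is $\NF(\E)$. By Theorem
\ref{charp} or Corollary \ref{anychar}, every closed subset of $\Sing X$, including
$\Sing X$ itself, is such a support. A specialization closed subset is a union of
closed ones, and the claim follows from Stevenson's bijection. $\square$

\begin{thebibliography}{IMWZ}

\bibitem[Ad]{Ad} Addington, N.: Spinor sheaves on singular quadrics,
\textit{Proc. Amer. Math. Soc.} \textbf{139} (2011), 3867--3879.

\bibitem[An]{An} Anghel, C.: Smooth counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich existence problem, preprint arXiv:2609.02718.

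\bibitem[BEH]{BEH} Buchweitz, R.-O.; Eisenbud, D.; Herzog, J.: Cohen-Macaulay
modules on quadrics. \textit{Singularities, representation of algebras, and vector
bundles}, 58--116, Lecture Notes in Math. \textbf{1273}, Springer, 1987.

\bibitem[BGG]{BGG} Bernstein, I. N.; Gelfand, I. M.; Gelfand, S. I.: Algebraic
vector bundles on $P^n$ and problems of linear algebra, \textit{Functional Anal.
Appl.} \textbf{12} (1978), 212--214.

\bibitem[BH]{BH} Backelin, J.; Herzog, J.: On Ulrich-modules over hypersurface
rings. \textit{Commutative algebra (Berkeley, 1987)}, 63--68, Math. Sci. Res. Inst.
Publ. \textbf{15}, Springer, 1989.

\bibitem[Ci]{Ci} Cibils, C.: A quiver quantum group, \textit{Comm. Math. Phys.}
\textbf{157} (1993), 459--477.

\bibitem[ESW]{ESW} Eisenbud, D.; Schreyer, F.-O.: Resultants and Chow forms via
exterior syzygies. With an appendix by J. Weyman. \textit{J. Amer. Math. Soc.}
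\textbf{16} (2003), 537--579.

\bibitem[HUB]{HUB} Herzog, J.; Ulrich, B.; Backelin, J.: Linear maximal
Cohen-Macaulay modules over strict complete intersections, \textit{J. Pure Appl.
Algebra} \textbf{71} (1991), 187--202.

\bibitem[IMW]{IMW} Iyengar, S. B.; Ma, L.; Walker, M. E.: Ulrich modules over local
rings of dimension two, preprint arXiv:2510.02698.

\bibitem[IMWZ]{IMWZ} Iyengar, S. B.; Ma, L.; Walker, M. E.; Zhuang, Z.:
Non-existence of Ulrich modules over Cohen-Macaulay local rings, preprint
arXiv:2403.15566.

\bibitem[Ka]{Ka} Kapranov, M.: On the $q$-analog of homological algebra, preprint
q-alg/9611005.

\bibitem[Kt]{Kt} A K-theory obstruction to ranks of Ulrich bundles, preprint
arXiv:2612.10140.

\bibitem[Ku]{Ku} Kunz, E.: Characterizations of regular local rings of
characteristic $p$, \textit{Amer. J. Math.} \textbf{91} (1969), 772--784.

\bibitem[ShT]{ST} Sheng, R.; Tribone, T.: Tensor products of $d$-fold matrix
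factorizations, preprint arXiv:2407.05072.

\bibitem[St]{St} Stevenson, G.: Subcategories of singularity categories via tensor
actions, \textit{Compos. Math.} \textbf{150} (2014), 229--272.

\end{thebibliography}
\end{document}
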